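# Universal Scanning and Prediction of Individual Images

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scandictor visits the sites of a data array in an order of its own choice and predicts each value before seeing it. Cohen, Merhav and Weissman constructed a scandictor which attains, in expectation, the optimal loss of every stationary random field over a finite alphabet. They asked which scandictors one can compete with when the array is an individual image.

We show that, over a finite alphabet and for any bounded loss, a single scandictor asymptotically does as well as every finite-state scandictor on every individual image. The competitor's path may depend on the data, and its position and state may be reset with hindsight $o(n^2)$ times on an $n\times n$ image. This range cannot be enlarged. Over an arbitrary alphabet, the same holds for any countable family of finite-state scandictors. We also extend the stochastic theorem to general alphabets and to almost sure convergence, with no mixing assumption. Finally, we show that unrestricted scandictors cannot be competed with even on binary images: under Hamming loss, the worst-case redundancy against large finite sets of them tends to exactly $\frac12\log_2\frac54$.

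*Index Terms*: Scandiction, individual image, finite-state machine, universal prediction, random field.

## 1 Introduction

Consider a decision maker who must uncover an $n\times n$ image one site at a time. At each step it selects an unvisited site, predicts the value there, observes that value, and pays a loss. Both the site and the prediction may depend on everything observed so far. The aim is a small cumulative loss without prior knowledge of the image.

Two special cases are classical. When the order is fixed, Feder, Merhav and Gutman [4] showed that one predictor matches all finite-state predictors on every individual sequence. When the order is free but the goal is compression, Lempel and Ziv [5] showed that the Peano–Hilbert scan, followed by a universal code, matches all finite-state scanning and encoding machines on every individual image. The latter result rests on the insensitivity of entropy to the scanning order, a property which other losses lack.

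The problem for a general loss was formulated by Merhav and Weissman [3], who introduced *scandictors* and the *scandictability* of a random field. Universality was studied by Cohen, Merhav and Weissman [1], and for noisy data in [2]. The main universality result, [1, Theorem 8], gives a scandictor whose expected normalized loss converges to the scandictability of any stationary field. It assumes a finite alphabet, and either a finite prediction space or a Lipschitz loss on a bounded one. An almost sure bound on the lower limit is given for strongly mixing fields [1, Corollary 10].

For individual images, [1, Theorem 2] exhibits two scandictors over the alphabet $[0,1]$ with which no scheme can compete. The positive result [1, Corollary 12] requires Markov predictors and scans which nearly coincide with their block-wise versions, a condition that data-dependent scans need not meet. Against all finite-state scans, the guarantee in [1] leaves a gap which does not vanish, up to about $0.16$ per site for Hamming loss. Finding interesting classes for which the gap vanishes is posed there as an open problem, and we know of no later progress on it. In agnostic self-directed learning [6] the learner also chooses the order, but its competitors are fixed labelings, whose loss does not depend on the order.

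The difficulty with finite-state machines is the following. A machine may enter an $m\times m$ block on the order of $m$ times, in states which depend on distant data. Within the block it is therefore a scandictor with about $m$ bits of advice. Such advice is negligible in compression. In scandiction, a single bit of advice can be worth a constant fraction of the loss.

In Section 3 we first quantify this phenomenon for binary images (Theorem 3). We then give our main result, Theorem 5: the block-wise algorithm of [1] nevertheless competes with all finite-state scandictors on every image. This is the scandiction counterpart of [4] and [5]. It leads to a formula for the finite-state scandictability of an image (Corollary 7). Theorem 8 removes the finite alphabet, Lipschitz and mixing assumptions from the stochastic results quoted above. Section 4 proves the inequality on which Theorem 5 rests, and Section 5 lists what remains open.

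## 2 Problem Formulation

The alphabet $A$ and the prediction space $D$ are measurable spaces. The loss $l:A\times D\to[0,1]$ is measurable; any bounded loss can be scaled to this range. Let $V_n=\{0,\dots,n-1\}^2$ and $(\tau_vx)_u=x_{u+v}$. Distances in $\mathbb Z^2$ are measured in the maximum norm, and $\log$ is the natural logarithm.

**Definition 1 ([3]).** A *scandictor* $\phi=(\Psi,F)$ for a finite set $B\subset\mathbb Z^2$ consists of measurable maps $\Psi_t:A^{t-1}\to B$ and $F_t:A^{t-1}\to D$, $1\le t\le|B|$. They give the next site and the prediction for it as functions of the values observed so far. Every site must be visited exactly once. The cumulative loss is $L_\phi(x)=\sum_t l(x_{\Psi_t},F_t)$.

A randomized scandictor is one drawn independently of the data. The *scandictability* of a stationary law $Q$ on $A^{\mathbb Z^2}$ is

$$U(l,Q)=\lim_{n\to\infty}\frac1{n^2}\inf_{\phi}E_QL_\phi(X)=\inf_n\frac1{n^2}\inf_{\phi}E_QL_\phi(X),\tag{1}$$

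where $\phi$ ranges over the scandictors for $V_n$ [3, Theorem 1].

We use two conventions when combining scandictors. To *read* a site is to visit it with an arbitrary prediction, at a cost of at most 1. If a procedure calls for a site which was already visited, it is given the stored value, and no loss is incurred.

We also use Hoeffding's inequality [11]. A sum of independent variables with ranges of lengths $c_i$ deviates from its mean by more than $a$ with probability at most $2\exp(-2a^2/\sum c_i^2)$. The same bound holds for sampling without replacement.

### 2.1 Finite-State Scandictors

**Definition 2.** A *finite-state scandictor*, or *machine*, is a tuple $M=(S,g,d,F)$. Here $S$ is a finite set of states, $g:S\times A\to S$ is measurable, $d:S\to\mathbb Z^2$ and $F:S\to D$. A *node* is a pair $(v,s)\in\mathbb Z^2\times S$. At the node $(v,s)$ the machine predicts $F(s)$, observes $x_v$, and moves to

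$$T_x(v,s)=(v+d(s'),s'),\qquad s'=g(s,x_v).$$

A *run with $\nu$ interventions* on $x_{V_n}$ is a sequence of nodes $a_t=(v_t,s_t)$, $1\le t\le n^2$, such that the $v_t$ enumerate $V_n$ and $a_{t+1}=T_xa_t$ for all but at most $\nu$ values of $t<n^2$. We denote by $L_M^\nu(x_{V_n})$ the minimum of $\sum_tl(x_{v_t},F(s_t))$ over these runs, or $+\infty$ if there are none.

The initial node and the interventions are thus chosen with full knowledge of the image. Write $\Delta=\max_s\|d(s)\|$. The machines of [1] detect the border of the image through an end-of-file symbol. They can step outside $V_n$ from at most $4\Delta n$ sites, so their scans are runs with $4\Delta n$ interventions. We denote by $\mathcal M_r$ the class of machines with $|S|\le r$ and $\Delta\le r$.

## 3 Universal Scandiction

### 3.1 A Negative Result for Binary Images

The counterexample of [1] hides the whole image in one real-valued pixel. We first show that some restriction on the competitors is needed for finite alphabets as well. Let $A=D=\{0,1\}$, let $l$ be the Hamming loss, and define

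$$R_n(\lambda)=\max_{|\mathcal F|\le\lambda}\ \min_{\hat\phi}\ \max_x\ \frac1{n^2}\Big[EL_{\hat\phi}(x)-\min_{\phi\in\mathcal F}L_\phi(x)\Big].$$

Here $\mathcal F$ is a nonempty set of deterministic scandictors for $V_n$, and $\hat\phi$ may be randomized.

**Theorem 3.** *Let $\rho=\frac12\log_2\frac54=0.1609\ldots$. Then*

$$R_n(\lambda)\le\rho+\frac{\log_2\lambda}{2n^2},\qquad \lim_{\lambda\to\infty}\liminf_{n\to\infty}R_n(\lambda)=\rho,\qquad \liminf_{n\to\infty}R_n(2)>0.$$

*Moreover, for every data-independent scan of $V_n$ there is a distribution under which that scan, with its optimal predictor, has expected loss at least $(\rho-o(1))n^2$ above that of the optimal scandictor.*

The constant $\rho$ is the excess loss bound of [1, Theorem 13] for Hamming loss, quoted there as $0.16$. That bound is therefore sharp. The proof is in Appendix A.1.

### 3.2 The Block-Wise Algorithm

We use the algorithm of [1], with quantization added to handle general alphabets.

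Recall the exponential weighting algorithm. Suppose that $\lambda$ experts incur losses in $[0,c]$ in each of $J$ rounds, and that these losses are fixed in advance and revealed after each round. In each round, draw an expert with probability proportional to $e^{-\kappa\cdot(\text{its past loss})}$, where $\kappa=c^{-1}\sqrt{8\log\lambda/J}$. The expected total loss $\bar L$ and the totals $L_j$ of the experts satisfy

$$0\le\bar L-\min_jL_j\le c\sqrt{J\log\lambda/2}.\tag{2}$$

The upper bound is [7, Theorem 2.2]. The lower bound follows by applying Jensen's inequality in each round, which gives $\bar L\ge-\kappa^{-1}\log(\lambda^{-1}\sum_je^{-\kappa L_j})$.

A *quantization scheme* consists of successively finer finite measurable partitions $\mathcal A_1,\mathcal A_2,\dots$ of $A$, and nonempty finite sets $D_1\subset D_2\subset\dots\subset D$. A deterministic scandictor is *$j$-simple* if it predicts in $D_j$ and uses only the $\mathcal A_j$-cells of its observations. It is *simple* if it is $j$-simple for some $j$. Let $\mathcal C_m$ be the finite set of $m$-simple scandictors for $V_m$. Choose a nondecreasing sequence $m=m(n)\to\infty$ such that, for large $n$,

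$$m^{10}(1+\log|\mathcal C_m|)\le n.\tag{3}$$

The algorithm divides $V_n$ into $\lfloor n/m\rfloor^2$ blocks of size $m\times m$ and reads the remaining sites. It then scans the blocks one after another, choosing a member of $\mathcal C_m$ for each block by exponential weighting. Denote its cumulative loss by $\hat L_n(x)$. Let $L_n^*(x)$ be the total loss, over these blocks, of the best single member of $\mathcal C_m$.

For a scandictor $\phi$ for $V_k$, define its *sliding loss* on a set $B$ by

$$\tilde L_\phi(x,B)=\frac1{k^2}\sum_{v:\,v+V_k\subset B}L_\phi(\tau_vx).$$

**Proposition 4.** *(a) $E\hat L_n(x)=L_n^*(x)+o(n^2)$ uniformly in $x$. For each infinite image $x$, $\hat L_n(x)=L_n^*(x)+o(n^2)$ with probability one.*

*(b) For every simple scandictor $\phi$ for $V_k$, $L_n^*(x)\le\tilde L_\phi(x,V_n)+o(n^2)$ uniformly in $x$.*

*Proof.* By (2) and (3),

$$0\le E\hat L_n-L_n^*\le2mn+mn\sqrt{\log|\mathcal C_m|/2}=O(n^{3/2}).$$

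Given $x$, the choices for different blocks are independent. Hence $P(|\hat L_n-E\hat L_n|>\epsilon n^2)\le2e^{-2\epsilon^2n^2/m^2}$, and the Borel–Cantelli lemma completes (a).

For (b), consider the $k^2$ translates of the grid of $k\times k$ squares. For each translate, apply $\phi$ to the squares contained in $V_m$ and read the other sites, of which there are at most $4km$. For large $m$ this defines $k^2$ members of $\mathcal C_m$. The average of their total losses is at most $\tilde L_\phi(x,V_n)+4kn^2/m$. ∎

### 3.3 A Universal Scandictor for Any Individual Image

The following is our main result.

**Theorem 5.** *Let $\mathcal M$ be the family of all machines if $A$ is finite, and any countable family of machines otherwise. There is a quantization scheme such that, for every $M\in\mathcal M$ and every sequence $\nu_n=o(n^2)$,*

$$\limsup_{n\to\infty}\ \sup_x\ \frac1{n^2}\Big[E\hat L_n(x)-L_M^{\nu_n}(x_{V_n})\Big]\le0.\tag{4}$$

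*If $A$ is finite, the supremum may also be taken over $M\in\mathcal M_r$, for any fixed $r$.*

The expectation is only over the randomization of the algorithm. By Proposition 4(a), for each infinite image the inequality also holds almost surely without it.

The condition $\nu_n=o(n^2)$ cannot be relaxed. Take a two-state machine which moves right, predicts its state, and always returns to state 0. Each intervention can correct one of its errors. With $\delta n^2$ interventions, $\delta<1/2$, its expected Hamming loss on fair coin flips is at most $(1/2-\delta+o(1))n^2$. That of any scandictor is $n^2/2$.

Before proving Theorem 5, we state the result on which it is based. A *line system* for an infinite image $x$ is a set of nodes which $T_x$ maps bijectively onto itself, with no periodic points. Its orbits are doubly infinite paths, called *lines*. A *stationary run* of $M$ is a stationary field $(X_v,\sigma_v)_{v\in\mathbb Z^2}$, with values in $A\times S$, such that

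$$\Sigma=\{(v,\sigma_v):v\in\mathbb Z^2\}$$

is almost surely a line system for $X$. There may be infinitely many lines, and $\sigma$ need not be a function of $X$.

**Theorem 6.** *Let $A$ be finite, let $(X,\sigma)$ be a stationary run of a machine, and let $Q$ be the law of $X$. Then*

$$U(l,Q)\le E\,l(X_0,F(\sigma_0)).$$

In words, the states which the lines carry in from infinity give no advantage over ordinary scandictors. Theorem 6 is proved in Section 4.

*Proof of Theorem 5.* Choose the scheme so that, for every $M\in\mathcal M$ and $\epsilon>0$, there are $j$ and $F':S\to D_j$ with two properties. First, each $g(s,\cdot)$ is constant on the cells of $\mathcal A_j$. Second,

$$l(a,F'(s))\le l(a',F(s))+\epsilon\quad\text{whenever $a,a'$ lie in the same cell.}\tag{5}$$

For a countable family, let $D_j$ contain the predictions of the first $j$ machines. Let $\mathcal A_j$ determine their transitions exactly and their losses to within $1/j$. For finite $A$, use the partition into points, and choose $D_j$ so that its loss vectors are $1/j$-dense in $\{l(\cdot,y):y\in D\}\subset[0,1]^A$.

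Suppose that (4) fails. Then for some $\epsilon>0$ and infinitely many $n$ there are an image $x^n$ and a run on it, with $\nu_n$ interventions and loss $L_n$, such that

$$E\hat L_n(x^n)\ge L_n+3\epsilon n^2.\tag{6}$$

Take $j$ and $F'$ as above. Record at each site of $V_n$ the $\mathcal A_j$-cell of $x^n$ and the state of the run. Extend this array arbitrarily to $\mathbb Z^2$, and shift it by a uniformly chosen $v\in V_n$. Along a subsequence, the resulting laws converge weakly to the law of a stationary field $(X,\sigma)$ over the finite alphabet $\mathcal A_j\times S$.

This field is a stationary run. Indeed, among the $n^2$ nodes of the finite run:

- at most $\nu_n+1$ have their image outside the run;
- at most $2(\nu_n+1)$ fail to have exactly one preimage in the run;
- at most $i(\nu_n+1)$ are fixed by $T^i$, for each $i\ge1$.

The corresponding events for the node $(0,\sigma_0)$ and the set $\Sigma$ each depend on finitely many sites. They therefore have probability zero in the limit.

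Apply Theorem 6 with alphabet $\mathcal A_j$, prediction space $S$, the identity as predictor, and the loss $l'(c,s)=\inf_{a\in c}l(a,F(s))$. We obtain a scandictor for some $V_k$ whose expected normalized $l'$-loss is at most $El'(X_0,\sigma_0)+\epsilon$. Replacing each prediction $s$ by $F'(s)$ turns it into a simple scandictor $\phi$ for the original problem. By weak convergence and (5), along the subsequence,

$$\frac{\tilde L_\phi(x^n,V_n)}{n^2}\le El'(X_0,\sigma_0)+2\epsilon+o(1)\le\frac{L_n}{n^2}+2\epsilon+o(1).$$

Together with Proposition 4, this contradicts (6).

For finite $A$, the class $\mathcal M_r$ contains finitely many triples $(S,g,d)$ up to renaming of states. Replacing $F$ by a suitable map into $D_j$ changes the loss of any run by at most $n^2/j$. This gives the last assertion. ∎

### 3.4 Finite-State and Markov Scandictability

Let $A$ be finite. Define the *finite-state scandictability* of an infinite image by

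$$U_{FS}(x)=\lim_{r\to\infty}\limsup_{n\to\infty}\frac1{n^2}\inf_{M\in\mathcal M_r}L_M^{rn}(x_{V_n}).$$

Call a machine *Markov* if its state is the list of its last $i$ pairs (symbol observed, move made), for some $i$. Define $U_{Mar}(x)$ in the same way, using only Markov machines. Let $\mathcal E(x)$ be the set of weak limit points of $n^{-2}\sum_{v\in V_n}\delta_{\tau_vx}$. It is a compact set of stationary laws.

**Corollary 7.** *For every image $x$ over a finite alphabet, with probability one,*

$$\limsup_{n\to\infty}\frac{\hat L_n(x)}{n^2}\le U_{FS}(x)=U_{Mar}(x)=\max_{Q\in\mathcal E(x)}U(l,Q).$$

*Proof.* The inequality follows from Theorem 5 and Proposition 4(a). By (1), $U(l,\cdot)$ is upper semicontinuous, so the maximum is attained. Call it $u$.

Given $Q\in\mathcal E(x)$, take nearly optimal runs of machines in $\mathcal M_r$ along a subsequence which defines $Q$. As at the end of the last proof, we may assume, at an arbitrarily small cost, that they use the same machine. A limit of these runs is a stationary run with $X\sim Q$. Theorem 6 gives $u\le U_{FS}(x)\le U_{Mar}(x)$.

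Conversely, fix $\epsilon\in(0,1)$. For each $Q\in\mathcal E(x)$ there are $k>1/\epsilon$ and a scandictor $\phi$ for $V_k$ with $k^{-2}E_QL_\phi<u+\epsilon$. This is an open condition on $Q$. By compactness, there are finitely many such $\phi$ with the property that, for each large $n$, one of them has $\tilde L_\phi(x,V_n)\le(u+2\epsilon)n^2$.

To implement $\phi$, add a column on the left of $V_k$, forming a tile of width $k+1$ and height $k$. Read all but the last site of this column, apply $\phi$, read the last site, and jump to the first site of the next tile on the right. This jump is the only move of horizontal length $k+1$. The last $k(k+1)$ symbols and moves therefore determine the history within the current tile, so the procedure is a Markov machine.

The row ends and the incomplete tiles require $O(kn)$ interventions, all near the border. By averaging over translates of the tiling, some translate has loss at most $\tilde L_\phi(x,V_n)+n^2/k+O(kn)$. Thus $U_{Mar}(x)\le u+3\epsilon$. ∎

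It is conjectured in [1] that the equivalence of finite-state and Markov predictors [4] fails for images, although Markov scandictors are not defined there. With the definition above, the equivalence holds. We make no claim about machines which remember their last symbols but not their moves.

### 3.5 Almost Sure Universality for Any Stationary Random Field

Call the loss *separable* if there is a countable set $D_0\subset D$ such that

$$\inf_{y\in D_0}\int l(a,y)\,dP(a)=\inf_{y\in D}\int l(a,y)\,dP(a)$$

for every probability measure $P$ on $A$. If $A$ is countable, every loss is separable, because $[0,1]^A$ is a separable metrizable space. For any $A$, the loss is separable if $D$ is a separable metric space and each $l(a,\cdot)$ is continuous.

**Theorem 8.** *Let $A$ be a standard Borel space and let $l$ be separable. Use a quantization scheme whose partitions generate the Borel sets and for which $\bigcup_{j\ge1}D_j\supset D_0$. Then, for every stationary $Q$,*

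$$\lim_{n\to\infty}\frac{E\hat L_n(X)}{n^2}=U(l,Q)\qquad\text{and}\qquad\lim_{n\to\infty}\frac{\hat L_n(X)}{n^2}=U(l,Q_X)\quad\text{a.s.},$$

*where $Q_X$ is the ergodic component of $X$. In particular, $U(l,Q)=E\,U(l,Q_X)$.*

We need the following lemma, proved in Appendix A.2.

**Lemma 9.** *Under these assumptions, the infimum over $\phi$ in (1) may be restricted to simple scandictors.*

*Proof of Theorem 8.* Proposition 4 and Lemma 9 give $\limsup E\hat L_n/n^2\le U(l,Q)$, and (1) gives $E\hat L_n/n^2\ge U(l,Q)$.

For the second assertion we may condition on the ergodic component, and so assume that $Q$ is ergodic. By the pointwise ergodic theorem for squares [12, Chapter 6], $\tilde L_\phi(X,V_n)/n^2\to k^{-2}EL_\phi$ almost surely, for each scandictor $\phi$ for $V_k$. Hence Proposition 4(b) and Lemma 9 give $\limsup L_n^*/n^2\le U(l,Q)$ almost surely. In Appendix A.3 we show that

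$$\liminf_{n\to\infty}L_n^*(X)/n^2\ge U(l,Q)\quad\text{a.s.}\tag{7}$$

Proposition 4(a) completes the proof. ∎

Separability cannot simply be omitted. Let $A=D=\mathbb R^2$ and $l(a,y)=1\{a\ne y\}$. Put $X_v=(Y_v,f(Y_v))$, where $Y_v=\omega+\sqrt2v_1+\sqrt3v_2\bmod1$ and $\omega$ is uniform on $[0,1)$. For every continuous $f$, this field is stationary and has scandictability 0. If $f$ is an independent Brownian path, each new value has a continuous conditional law, so every prediction is almost surely wrong. By Fubini's theorem, any given sequence of scandictors has normalized loss 1 for some $f$.

## 4 A Bound on the Loss of Stationary Runs

In this section we prove Theorem 6. We may replace $D$ by the finite set $F(S)$, since this can only increase $U(l,Q)$. We write $T$ for $T_X$.

A scandictor does not know $\sigma$. We show that it can learn a fraction $\eta^2$ of the lines at a cost $O(\eta^2)$. It can then guess a fraction $\eta$ of the lines from their conditional probabilities, and follow them. Up to an error $o(\eta)$, the guessed lines belong to a run with the same law as the given one. A compactness argument turns this small step into a complete scan.

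The first step tries all states on a small sample, in the spirit of [10]. The second adapts the pinning idea of [8] and [9], by which revealing a few variables nearly decorrelates the others.

We start with several definitions. Let $W\subset\mathbb Z^2$ be a random set and $Z$ a finite-valued field, with $(X,\sigma,W,Z)$ stationary. Consider scandictors for $V_m$ which are told $W\cap V_m$ and $Z_{V_m}$ in advance, and which pay nothing on the sites of $W$. Let $U_m(W,Z)$ be their least expected loss, divided by $m^2$. Randomization does not reduce it. Tiling gives $U_n\le U_m+2m/n$, so

$$U(W,Z):=\lim_mU_m(W,Z)=\inf_mU_m(W,Z).$$

We omit $Z$ when it is constant, so that $U(\emptyset)=U(l,Q)$. Each $U_m$ is a minimum of finitely many linear functions of the law of $(X,W,Z)$ on $V_m$. Thus $U_m$ is continuous, and $U$ is upper semicontinuous, under weak convergence.

A set of nodes $\Gamma$ is regarded as a field whose values are subsets of $S$, and $[\Gamma]$ denotes its set of sites. When $\Gamma$ is jointly stationary with $(X,W)$, define its density and its cost by

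$$\|\Gamma\|=\sum_sP\big((0,s)\in\Gamma\big),\qquad c(\Gamma)=\sum_sE\Big[1\{0\notin W,\ (0,s)\in\Gamma\}\,l(X_0,F(s))\Big].$$

Summing over the possible moves and using stationarity gives $\|\Gamma\|=\sum_sE\,\#\{a\in\Gamma:Ta=(0,s)\}$. Consequently,

$$\|T\Gamma\|\le\|\Gamma\|,\quad\text{with equality only if $T$ is a.s. injective on $\Gamma$.}\tag{8}$$

The *$\ell$-segment* from a node $a$ is $\{a,Ta,\dots,T^{\ell-1}a\}$. A scandictor can follow a segment, and long segments imitate lines.

**Lemma 10.** *Fix an image, a line system $\mathcal P$, and a function $q:\mathcal P\to[0,1]$ which is constant on lines. Mark each $a\in\mathcal P$ independently with probability $q(a)/\ell$. As $\ell\to\infty$, the union of the $\ell$-segments from the marked nodes converges in law to the union of lines chosen independently with probabilities $1-e^{-q}$.*

*Proof.* A node $a\in\mathcal P$ is covered with probability $1-(1-q(a)/\ell)^\ell$, which tends to $1-e^{-q(a)}$. The probability that exactly one of $a$ and $T^ia$ is covered is at most $2i/\ell$. Different lines are covered independently. ∎

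For a random line system, we apply the lemma conditionally. Dominated convergence then gives joint convergence with the conditioning fields.

Given $(X,\sigma,W)$, let $\Gamma_\epsilon$ be obtained by keeping each line of $\Sigma$ independently with probability $\epsilon$. The first proposition bounds the value of $\Gamma_\epsilon$ as side information.

**Proposition 11.** *For $0<\epsilon\le1/2$, we have $U(W)\le U(W,\Gamma_\epsilon)+2|S|\epsilon$.*

*Proof.* Fix $m$ and $\ell$, and put $\theta=-\log(1-\epsilon)\le2\epsilon$. Let $R$ contain each site with probability $\theta/\ell$, independently of everything else. Let $\Gamma^\ell$ be the union of the $\ell$-segments from the nodes $(u,\sigma_u)$, $u\in R$. Let $\phi$ attain $U_m(W,\Gamma^\ell)$.

We describe a scandictor for $V_n$ which knows only $W\cap V_n$. It draws $R$, and keeps the set $R_n$ of those points whose distance from the complement of $V_n$ exceeds $\Delta\ell$. For every $u\in R_n$ and *every* $s\in S$, it reads the sites of the $\ell$-segment from $(u,s)$. The expected cost is at most $|S|\theta n^2$.

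For each $\alpha\in S^{R_n}$, it can now compute the union $\Gamma(\alpha)$ of the segments from the nodes $(u,\alpha_u)$. Regard $\alpha$ as an expert which applies $\phi$ to every $m\times m$ block, with $\Gamma(\alpha)$ as side information. Once a block has been scanned, the losses of all experts on it are known. The scandictor scans the blocks by exponential weighting over these experts, and reads the leftover sites. By (2), conditionally on $(X,\sigma,W,R)$, its expected loss on the blocks exceeds that of the best expert by at most

$$mn\sqrt{|R_n|\log|S|/2}.$$

For $\alpha=\sigma_{R_n}$, the set $\Gamma(\alpha)$ agrees with $\Gamma^\ell$ at all sites whose distance from the complement of $V_n$ exceeds $2\Delta\ell$. The expected loss of this expert is therefore $n^2U_m(W,\Gamma^\ell)+O(n)$. Since $E|R_n|\le\theta n^2/\ell$, letting $n\to\infty$ gives

$$U(W)\le|S|\theta+U_m(W,\Gamma^\ell)+m\sqrt{\frac{\theta\log|S|}{2\ell}}.$$

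By Lemma 10, $(X,W,\Gamma^\ell)$ converges in law to $(X,W,\Gamma_\epsilon)$. Let $\ell\to\infty$, and then $m\to\infty$. ∎

Next, define

$$p_\epsilon(a)=P(a\in\Sigma\mid X,W,\Gamma_\epsilon),\qquad\mathcal P_\epsilon=\{a:p_\epsilon(a)>0\},$$

choosing versions which commute with translations. We claim that, almost surely, $\mathcal P_\epsilon$ is a line system and $p_\epsilon$ is constant on its lines.

Indeed, $1\{b\in\Sigma\}=\sum_{a:Ta=b}1\{a\in\Sigma\}$, and $T$ is determined by $X$. Hence

$$p_\epsilon(b)=\sum_{a:Ta=b}p_\epsilon(a).$$

It follows that $T\mathcal P_\epsilon=\mathcal P_\epsilon$. By (8), $T$ is injective on $\mathcal P_\epsilon$, and so $p_\epsilon(Ta)=p_\epsilon(a)$ there. Periodicity of a node is determined by $X$, and a periodic node is not in $\Sigma$, so such a node has $p_\epsilon=0$. This proves the claim. Also $\Sigma\subset\mathcal P_\epsilon$ almost surely, so every line of $\Sigma$ is a line of $\mathcal P_\epsilon$.

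For $0<\eta\le1/2$, define $\Lambda_\eta$ as follows. Given $(X,W,\Gamma_{\eta^2})$, keep each line $\gamma$ of $\mathcal P_{\eta^2}$ independently with probability $\eta\,p_{\eta^2}(\gamma)$. Although these probabilities depend on the whole image, the lines of $\Lambda_\eta$ can be scanned at the cost of the machine's own predictions.

**Proposition 12.** $U(W,\Gamma_{\eta^2})\le c(\Lambda_\eta)+U(W\cup[\Lambda_\eta])$.

*Proof.* Put $q=-\log(1-\eta p_{\eta^2})\in[0,1]$. Fix $m$ and $\ell$, and let $r=\lfloor\ell^{1/4}\rfloor$. Let $q_r(v,s)$ be the conditional expectation of $q(v,s)$ given the values of $(X,W,\Gamma_{\eta^2})$ within distance $r$ of $v$. By martingale convergence,

$$e_r:=\sum_sE|q_r(0,s)-q(0,s)|\to0\qquad(\ell\to\infty).$$

Attach independent uniform variables $\xi_a\in[0,1]$ to the nodes. Let $\Lambda^\ell$ be the union of the $\ell$-segments from the nodes with $\xi_a<q(a)/\ell$. Define $\hat\Lambda^\ell$ in the same way with $q_r$. The two sets of starting nodes differ on a set of density $e_r/\ell$, so (8) gives $\|\Lambda^\ell\triangle\hat\Lambda^\ell\|\le e_r$. By Lemma 10, $(X,W,\hat\Lambda^\ell)$ therefore converges in law to $(X,W,\Lambda_\eta)$.

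A scandictor for $V_n$ which knows $W$ and $\Gamma_{\eta^2}$ on $V_n$ draws the $\xi_a$ and proceeds in three stages. The first two use only nodes $a$ whose distance from the complement of $V_n$ exceeds $r+\Delta\ell$.

1. For each $a$ with $\xi_a<1/\ell$, it reads all sites within distance $r$ of the site of $a$, and computes $q_r(a)$.
2. For each $a$ with $\xi_a<q_r(a)/\ell$, it follows the $\ell$-segment from $a$, predicting as the machine does.
3. Outside a border of width $r+2\Delta\ell$, it now knows $[\hat\Lambda^\ell]$ and has visited all of its sites. On each $m\times m$ block outside this border, it applies a scandictor attaining $U_m(W\cup[\hat\Lambda^\ell])$. It reads all remaining sites.

Adding the expected losses of the three stages and letting $n\to\infty$, we get

$$U(W,\Gamma_{\eta^2})\le\frac{|S|(2r+1)^2}{\ell}+c(\hat\Lambda^\ell)+U_m(W\cup[\hat\Lambda^\ell]).$$

Let $\ell\to\infty$, and then $m\to\infty$. ∎

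The last proposition shows that the guessed lines nearly fit into a run.

**Proposition 13.** *Fix the law of $(X,\sigma,W)$. For each $\eta\in(0,1/2]$ there is a stationary field $(X,\sigma,W,\Gamma',\Lambda)$ such that $(X,\sigma,W,\Gamma')$ has the law of $(X,\sigma,W,\Gamma_\eta)$, the triple $(X,W,\Lambda)$ has the law of $(X,W,\Lambda_\eta)$, and*

$$\|\Gamma'\triangle\Lambda\|=o(\eta)\qquad(\eta\to0).$$

*Proof.* Let $\chi(\epsilon)=\sum_sE[p_\epsilon(0,s)^2]$. For $\epsilon,\eta\in(0,1)$, let $\Gamma$ and $\Gamma'$ be copies of $\Gamma_\epsilon$ and $\Gamma_\eta$ which are independent given $(X,\sigma,W)$. Their union is a copy of $\Gamma_t$, where $t=\epsilon+\eta-\epsilon\eta$. Let $\mathcal G$ be the sigma-field generated by $(X,W,\Gamma)$, and put

$$p(a)=P(a\in\Sigma\mid\mathcal G),\qquad p'(a)=P(a\in\Sigma\mid\mathcal G,\Gamma').$$

Given $X$, $W$ and $\Gamma\cup\Gamma'$, the assignment of the lines of the union to $\Gamma$, $\Gamma'$ or both is independent of $\sigma$. Hence $p'$ is the function $p_t$ computed from the union. Since $p=E[p'\mid\mathcal G]$,

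$$\sum_sE\big(p'(0,s)-p(0,s)\big)^2=\chi(t)-\chi(\epsilon).$$

Thus $\chi$ is nondecreasing on $(0,1)$, and has a finite limit at $0$ from the right. From now on take $\epsilon=\eta^2$. Both $t$ and $\epsilon$ tend to $0$ with $\eta$, so the Cauchy–Schwarz inequality gives

$$\sum_sE|p'(0,s)-p(0,s)|\to0\qquad(\eta\to0).\tag{9}$$

Enumerate the lines of $\{p>0\}$ as $\gamma_1,\gamma_2,\dots$, in order of first appearance in a fixed list of all nodes. This enumeration is $\mathcal G$-measurable. Let $\zeta_i=1\{\gamma_i\subset\Gamma'\}$. Given $\mathcal G$ and $\sigma$, the $\zeta_i$ are independent with means $\eta1\{\gamma_i\subset\Sigma\}$. Therefore

$$b_i:=P(\zeta_i=1\mid\mathcal G,\zeta_1,\dots,\zeta_{i-1})=\eta\,E[p'(\gamma_i)\mid\mathcal G,\zeta_1,\dots,\zeta_{i-1}].$$

Put $c_i=\eta p(\gamma_i)$. Using fresh randomness, modify $\zeta_i$ to a bit $\zeta_i^*$ as follows. If $b_i>c_i$, change a 1 to 0 with probability $1-c_i/b_i$. If $b_i<c_i$, change a 0 to 1 with probability $(c_i-b_i)/(1-b_i)$.

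Given $\mathcal G$ and all earlier pairs $(\zeta_j,\zeta_j^*)$, the bit $\zeta_i^*$ has mean $c_i$. So, given $\mathcal G$, the $\zeta_i^*$ are independent with means $c_i$. The union $\Lambda$ of the lines with $\zeta_i^*=1$ thus has the required law. By Jensen's inequality,

$$P(\zeta_i\ne\zeta_i^*\mid\mathcal G)=E\big[|b_i-c_i|\,\big|\,\mathcal G\big]\le\eta\,E\big[|p'(\gamma_i)-p(\gamma_i)|\,\big|\,\mathcal G\big].$$

The line containing a given node is $\mathcal G$-measurable, and a node with $p=0$ lies in neither $\Gamma'$ nor $\Lambda$. Hence, for every node $(v,s)$,

$$P\big((v,s)\in\Gamma'\triangle\Lambda\big)\le\eta\,E|p'(0,s)-p(0,s)|.\tag{10}$$

This coupling need not be stationary. Average its translates over $V_n$ and take a weak limit point. The result is stationary and still satisfies (10). The two prescribed marginals are unchanged, since they were stationary already. Now (9) completes the proof. ∎

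*Proof of Theorem 6.* Fix $\beta>0$. Consider all stationary laws of $(X,\sigma,W)$ in which $(X,\sigma)$ has the given law. They form a compact set. On this set define

$$C(W)=E\Big[1\{0\notin W\}\big(l(X_0,F(\sigma_0))+\beta\big)\Big].$$

The function $U(W)-C(W)$ is upper semicontinuous, so it attains its maximum. Take a maximizer, and put $w=P(0\notin W)$.

Apply Proposition 13 to the maximizer, and let $W'=W\cup[\Lambda]$. The law of $(X,\sigma,W')$ belongs to the same compact set. Given $(X,\sigma,W)$, the node $(0,\sigma_0)$ lies in $\Gamma'$ with probability $\eta$. Since $\|\Gamma'\triangle\Lambda\|=o(\eta)$,

$$c(\Lambda)=\eta\big(C(W)-\beta w\big)+o(\eta),\qquad C(W')=(1-\eta)C(W)+o(\eta).$$

Propositions 11 and 12 give $U(W)\le2|S|\eta^2+c(\Lambda)+U(W')$. Combining these relations,

$$U(W')-C(W')\ge U(W)-C(W)+\eta\beta w-o(\eta).$$

By maximality, $w=0$. Then $W=\mathbb Z^2$ almost surely, so the maximum value is 0. In particular, for $W=\emptyset$,

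$$U(l,Q)\le E\,l(X_0,F(\sigma_0))+\beta.$$

Letting $\beta\to0$ proves the theorem. ∎

## 5 Conclusion

Finite-state machines admit a universal competitor on individual images for any bounded loss, as they do in compression and in prediction with a fixed order. Over a finite alphabet, their best performance on an image is the largest scandictability among its empirical limits. The same algorithm is almost surely universal for all stationary fields. Without a restriction on the competitors, universality fails already for two scandictors on binary images.

Two questions remain open. The proof of Theorem 5 uses compactness and gives no explicit rate in (4), so we do not know how fast the number of states may grow with $n$. Also, as in Definition 1, our machines visit each site once. The proof does not cover machines which may return to visited sites free of charge, since their lines cannot be followed in an arbitrary order.

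## A Appendixes

### A.1 Proof of Theorem 3

Write $N=n^2$.

*Upper bound.* A deterministic scandictor maps images bijectively to error sequences, as observed in [3]. Hence $P_\phi(x)=(4/5)^N4^{-L_\phi(x)}$ is a probability distribution. Let $P$ be the average of $P_\phi$ over $\phi\in\mathcal F$.

Scan in a fixed order, and at each step put $r_a=-\frac12\log_2P(a\mid\text{past})$ for $a\in\{0,1\}$. Then $r_0+r_1\ge1$. Predict 1 with probability $\min(r_0,1)$. If the outcome is $a$, the probability of error is at most $r_a$. For each $\phi\in\mathcal F$, the expected loss is therefore at most

$$-\tfrac12\log_2P(x)\le L_\phi(x)+\rho N+\tfrac12\log_2\lambda.$$

*Lower bound.* We use a random coding argument. Fix $\delta\in(0,1/8)$ and a positive multiple $b$ of 5. Put

$$h=\frac1b\log_2\binom b{b/5}<\frac34,\qquad H=\lfloor hN\rfloor,\qquad K=\lceil8\delta N\rceil,\qquad u=\lceil\delta^{-2}\rceil,$$

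and fix $\lambda>u$.

Given an ordering of $V_n$ and a set $I$ of $H$ sites, let $i_t$ be the number of sites of $I$ among the first $t$. Call $I$ *balanced* for the ordering if $i_t\le ht+\delta N$ for all $t$. For a uniformly random ordering, this fails with probability at most $2Ne^{-2\delta^2N}$. Draw $\lambda$ independent orderings. The probability that some $I$ is unbalanced for $u$ of them is at most $2^N(2\lambda N)^ue^{-2N}$, which tends to 0. Fix orderings for which this does not happen.

Let $Z_1,\dots,Z_N$ consist of $K$ fair bits followed by independent uniformly chosen words of length $b$ and weight $b/5$, truncated at length $N$. For $t>K$, every prefix $z^{t-1}$ satisfies

$$P(z^{t-1})\le2^{-K-h(t-K-b)}\le2^{b-ht-2\delta N}.\tag{11}$$

For the $j$-th ordering, take a function $f$ from binary strings to bits, and place $f(Z^{t-1})\oplus Z_t$ at the $t$-th site. Call the resulting distribution $Q_j$. Let $\phi_j$ follow this ordering and predict by applying $f$ to its past errors. Under $Q_j$, its loss is $\sum_tZ_t\le K+N/5+b$.

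We claim that, for large $N$, $f$ can be chosen so that

$$Q_j(X_I=y)\ge(1-1/N)2^{-H}\quad\text{for all balanced $I$ and all }y\in\{0,1\}^I.\tag{12}$$

Choose the values of $f$ by independent fair coin flips, and fix $I$ and $y$. Let $\mu_t$ be the $Q_j$-probability of agreeing with $y$ on those sites of $I$ which are among the first $t$. We show that, with high probability, $|2^{i_t}\mu_t-1|\le t/N^2$ for all $t$.

The quantity $2^{i_t}\mu_t$ starts at 1. It does not change at step $t$ if $t\le K$, or if the $t$-th site is outside $I$. In the remaining case, condition on the values of $f$ on strings shorter than $t-1$. Then $\mu_t$ is a sum of independent terms, one for each prefix $z^{t-1}$ counted in $\mu_{t-1}$. Each term lies in $[0,P(z^{t-1})]$ and has mean $P(z^{t-1})/2$. So $2^{i_t}\mu_t$ has conditional mean $2^{i_{t-1}}\mu_{t-1}$.

If this mean is at most 2, then (11) and balance bound the sum of the squared ranges of the terms of $2^{i_t}\mu_t$ by

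$$4^{i_t}\,2^{b-i_t-\delta N}\mu_{t-1}\le2^{b+2-\delta N}.$$

A deviation larger than $N^{-2}$ thus has probability at most $2\exp(-N^{-4}2^{\delta N-b-1})$. A union bound over at most $N3^N$ triples $(t,I,y)$ proves (12).

Now draw the image from $\lambda^{-1}\sum_jQ_j$. The first $H$ steps of any deterministic scandictor have $2^H$ possible histories. Each is an event $\{X_I=y\}$ with $|I|=H$, so by (12) it has probability at least $(1-u/\lambda)(1-1/N)2^{-H}$. The average number of errors over these histories is $H/2$. Every scandictor, randomized or not, therefore has expected loss at least $(1-u/\lambda)(1-1/N)H/2$. Taking $\mathcal F=\{\phi_1,\dots,\phi_\lambda\}$ gives

$$\liminf_nR_n(\lambda)\ge\Big(1-\frac u\lambda\Big)\frac h2-\frac15-8\delta.$$

Let $\lambda\to\infty$, then $\delta\to0$ and $b\to\infty$. Since $h\to\log_25-8/5$, the right side tends to $\rho$.

*Two scandictors.* Split a set of $2\lambda$ scandictors into halves. Draw a deterministic scandictor from the optimal randomized competitor of each half, and compete with the two which were drawn. This shows that $R_n(2\lambda)\le R_n(\lambda)+R_n(2)$. Hence $R_n(2)\ge R_n(2^i)/i$, and the right side has a positive lower limit for large fixed $i$.

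*Excess loss.* For a data-independent scan, the set $I$ of the first $H$ sites is fixed, and it is balanced for some ordering $j$. By (12), under $Q_j$ every predictor for this scan has expected loss at least $(1-1/N)H/2$. Comparing with $\phi_j$ and taking the same limits proves the last assertion. ∎

### A.2 Proof of Lemma 9

Fix a scandictor for $V_k$, and let $Y_1,\dots,Y_{k^2}$ be the values it observes. Using a regular conditional law of $Y_t$ given $Y^{t-1}$, replace $F_t$ by the first minimizer in $D_j$ of the conditional expected loss. By separability, as $j\to\infty$ this minimum decreases to the infimum over $D$. For large $j$, the replacement therefore increases the expected loss by an arbitrarily small amount.

Each pair $(\Psi_t,F_t)$ is now a finite-valued measurable function of $Y^{t-1}$. The partitions generate the Borel sets. So, for large $j'\ge j$, this pair agrees with a function of the $\mathcal A_{j'}$-cells of $Y^{t-1}$, except on an event of arbitrarily small probability. Use these functions instead, moving to the first unvisited site whenever they name a visited one. The resulting scandictor is simple, and it acts exactly as before unless one of the $k^2$ exceptional events occurs. Since the loss is bounded, the lemma follows. ∎

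### A.3 Proof of (7)

We combine sampling with a covering argument in the style of [13]. Let $Q$ be ergodic and write $U=U(l,Q)$. Suppose that, for some $\delta\in(0,1)$, the event $\liminf L_n^*/n^2<U-3\delta$ has probability $2\pi>0$. We construct a scandictor which beats $U$.

Fix $\epsilon>0$, and a scandictor $\phi$ for some $V_k$ with $k^{-2}EL_\phi\le U+\epsilon$. For a square $B$ of side $n$ and $\psi\in\mathcal C_{m(n)}$, define the gain

$$G_\psi(B)=\sum_b\big[\tilde L_\phi(X,b)-L_\psi(X_b)\big].$$

Here $b$ ranges over the full $m(n)\times m(n)$ blocks of $B$, and each term has absolute value at most $m(n)^2$. We have

$$\max_\psi G_\psi(V_n)=\tilde L_\phi(X,V_n)-L_n^*+o(n^2),$$

and $\lim\tilde L_\phi(X,V_n)/n^2\ge U$ almost surely. So for every $n_0$ there is $n_1$ such that, with probability at least $\pi$, some $n\in[n_0,n_1]$ satisfies $\max_\psi G_\psi(V_n)\ge3\delta n^2$.

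Consider the following scandictor for a large square $V_N$.

*Sampling.* For each $m\in[m(n_0),m(n_1)]$, mark every $m\times m$ square in $V_N$ independently with probability $m^{-4}$. Read all marked squares. For each square $B\subset V_N$ of side $n\in[n_0,n_1]$, estimate $G_\psi(B)$ by $m(n)^4$ times the sum over its marked blocks.

Call $B$ *misleading* if one of its estimates errs by more than $\delta|B|$. By Hoeffding's inequality and (3), for large $n_0$ this has conditional probability, given $X$, at most

$$2|\mathcal C_{m(n)}|\,e^{-2\delta^2n^2/m(n)^{10}}\le2e^{-2\delta^2n}.$$

Choose $n_0$ so large that also $\sum_{m\ge m(n_0)}m^{-2}\le\epsilon$ and $\sum_{n\ge n_0}2n^2e^{-2\delta^2n}\le\epsilon$. The expected cost of reading and the expected total area of the misleading squares are then each at most $\epsilon N^2$.

*Selection.* Call $B$ *promising* if one of its estimates is at least $2\delta|B|$. Each site of $V_{N-n_1}$ is the corner of a promising square with probability at least $\pi-\epsilon$. Select disjoint promising squares greedily, from largest to smallest. Every promising square lies in the threefold enlargement of a selected one. The expected selected area is therefore at least $(\pi-\epsilon)(N-n_1)^2/9$.

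Scan the blocks of each selected square $B$ with a $\psi$ which made it promising. The true gain is at least $\delta|B|$ if $B$ is not misleading, and at least $-|B|$ in any case.

*Completion.* Take a uniformly random translate of the grid of $k\times k$ squares. Apply $\phi$ to each grid square in $V_N$ which is not contained in one of the blocks just scanned. Read the remaining sites, of which there are at most $4kN$.

Averaged over the translate, the last two stages together cost at most $\tilde L_\phi(X,V_N)+4kN$ minus the sum of the gains. Taking expectations, letting $N\to\infty$ and using (1), we obtain

$$U\le U+4\epsilon-\frac{\delta(\pi-\epsilon)}9.$$

Since $\delta$ and $\pi$ do not depend on $\epsilon$, this is false for small $\epsilon$. ∎
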